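\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}[lemma]{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Monotone operators and Calder\'on couples of Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all Calder\'on couples formed by two Sobolev spaces of integer order. Two different spaces $W^{k,p}(\R^n)$ and $W^{l,q}(\R^n)$, $1\le p,q\le\infty$, form such a couple if and only if $p=q=2$, or $k=l$ and $p,q<\infty$, or $k=l=0$, or $k=l$ and $n=1$. The positive part rests on lifting certain monotone operators from the semiaxis to Sobolev spaces. It describes all interpolation spaces between $W^{k,1}$ and $W^{k,q}$ for $q<\infty$. We also give necessary and sufficient conditions for Lorentz--Sobolev and Orlicz--Sobolev spaces. For $n\ge2$ we show that the couple $(W^{k,p},W^{k,\infty})$ has as many interpolation spaces with a common $K$-monotone hull as there are normalized sequence lattices with the Fatou property.
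\end{abstract}
\maketitle

\footnotetext[1]{2020 \textit{Mathematics Subject Classification}: 46B70, 46E35, 46E30}
\footnotetext[2]{\textit{Key words and phrases}: Calder\'on couple, Sobolev space, monotone operator}

\section{Introduction}

By a theorem of Calder\'on \cite{Ca66}, a function $g$ is the image of $f$ under a contraction of both $L^1$ and $L^\infty$ exactly when the $K$-functional of $g$ is dominated by that of $f$. Couples which share this property, up to a constant, are called Calder\'on couples. For them the $K$-method produces all interpolation spaces \cite{BK91}. Couples of weighted Lebesgue spaces \cite{Se73}, \cite{Cw76}, \cite{Sp78}, of Lorentz spaces \cite{Cw81} and the couple $(H^1,H^\infty)$ \cite{Jo84} are classical examples.

For Sobolev spaces the picture has remained incomplete. Bessel potentials identify $(W^{k,p},W^{k,q})$ with $(L^p,L^q)$ when $1<p,q<\infty$, but in several variables this reduction fails at both endpoints. DeVore and Scherer \cite{DS79} computed the $K$-functional of $(W^{k,1},W^{k,\infty})$, which gives all $K$-monotone spaces but does not tell whether there are others. Milman \cite{Mi84} identified the complex interpolation spaces between $W^{k,1}$ and $W^{k,q}$ for $q<\infty$. Answering a question of Jones, Curc\u{a} \cite{Cu24} showed that Milman's formula fails for $q=\infty$. One can deduce from his result that $(W^{k,1},W^{k,\infty})$ is not a Calder\'on couple for $n\ge2$, $k\ge1$. For different orders, Cwikel \cite{Cw76} proved that $(L^p,W^{1,p})$ is not a Calder\'on couple when $1<p<\infty$, $p\ne2$. In this paper we decide the question for all integer orders, all exponents and all dimensions (Theorem \ref{thm:main}).

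Our argument shares its outline with Le\'snik's proof \cite{Le15} that $(\widetilde{L^1},L^\infty)$ is a Calder\'on couple, where $\widetilde X$ is the space of functions whose nonincreasing majorant belongs to $X$ (see also \cite{MS17}). He passes linearly from a function to a nonincreasing one, works among nonincreasing functions, and then returns. The link between the two levels is the observation that \emph{monotone} operators lift from $X$ to $\widetilde X$. We take the same three steps, with the rearrangement of the derivatives in place of the majorant. The return is now the delicate step, since multiplication by a bounded function does not act on Sobolev spaces. We carry it out by showing that a narrower class of monotone operators lifts to Sobolev spaces.

The first part of the paper contains this lifting. It yields a description of all interpolation spaces for a large class of couples $(W^kX_0,W^kX_1)$ with symmetric $X_0,X_1$, including $(W^{k,1},W^{k,q})$, $q<\infty$ (Theorem \ref{thm:descr}). In particular, Milman's formula holds for every interpolation functor. In the second part we find an obstruction in terms of fundamental functions (Theorem \ref{thm:window}). It gives exact conditions for Lorentz and Orlicz spaces, and shows that the Calder\'on property is lost already for $W^k\exp L$. Finally, Theorem \ref{thm:wild} measures how badly the $K$-functional fails at the endpoint $W^{k,\infty}$. Apart from the cases credited above, and the Hilbert and one-dimensional cases, these results are new to the best of our knowledge.

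\section{Basic definitions}

All functions are real-valued and $|S|$ is the Lebesgue measure of $S$. For a function $u$ on $\R^n$ or on $\R_+$ we denote by $u^*$ its nonincreasing rearrangement. We write $u\prec v$ if $\int_0^tu^*\le\int_0^tv^*$ for all $t>0$. If $h_j\ge0$ are nonincreasing, then
\begin{equation}\label{eq:sum}
u_j\prec h_j\ \text{ for all } j\quad\Longrightarrow\quad \sum_j|u_j|\prec\sum_jh_j .
\end{equation}

By a \emph{symmetric space} we mean a nonzero Banach space $X\subset L^1+L^\infty$ on $\R_+$ such that $u\prec v\in X$ implies $u\in X$ and $\|u\|_X\le\|v\|_X$. For $u$ on $\R^n$ we put $\|u\|_X=\|u^*\|_X$. The \emph{fundamental function} $\varphi_X(s)=\|\chi_{(0,s)}\|_X$ is nondecreasing, $\varphi_X(s)/s$ is nonincreasing, and
\begin{equation}\label{eq:fund}
\frac1{|S|}\int_S|u|\le\frac{\|u\|_X}{\varphi_X(|S|)} .
\end{equation}
Let $\sigma_\tau h(t)=h(t/\tau)$. The space $X$ has \emph{positive lower Boyd index} if $\|\sigma_\tau\|_{X\to X}<1$ for some $\tau<1$. Then $\sum_{i\ge0}\|\sigma_{2^{-i}}\|_{X\to X}<\infty$. This is the case for $L^p$, $1\le p<\infty$.

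The Lorentz space $\Lambda_\varphi$ has the norm $\int h^*\,d\varphi$, where $\varphi$ is concave with $\varphi(0^+)=0$ and $\varphi(\infty)=\infty$. Its fundamental function is $\varphi$. Orlicz spaces $L^\Phi$ carry the Luxemburg norm, where $\Phi$ is convex, $\Phi(0)=0$, and $0<\Phi(t)<\infty$ for $t>0$.

Let $X_0,X_1$ be symmetric spaces with fundamental functions $\varphi_0,\varphi_1$. We say that $(X_0,X_1)$ \emph{has a window} if for $i=0$ or $i=1$
\begin{equation}\label{eq:window}
\sup\Big\{\frac{\varphi_{1-i}(b)}{\varphi_{1-i}(a)}:\ 0<a<b,\ \varphi_i(b)\le2\varphi_i(a)\Big\}=\infty .
\end{equation}
Thus one of the spaces looks like $L^\infty$ on long ranges of scales on which the other does not.

For an integer $k\ge0$ and $u\in W^{k,1}_{loc}(\R^n)$ we put
\[
Du=\sum_{|\alpha|\le k}|\partial^\alpha u|,\qquad W^kX=\{u:\|Du\|_X<\infty\},\qquad W^{k,p}=W^kL^p .
\]

For Banach couples $\overline A=(A_0,A_1)$ and $\overline B=(B_0,B_1)$, the notation $T:\overline A\to\overline B$ means that $T$ is linear on $A_0+A_1$ and bounded from $A_i$ to $B_i$, $i=0,1$. As usual,
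\[
K(t,f;\overline A)=\inf\{\|f_0\|_{A_0}+t\|f_1\|_{A_1}:f=f_0+f_1\}.
\]
We call $\overline A$ a \emph{Calder\'on couple} if, whenever $K(\cdot,g;\overline A)\le K(\cdot,f;\overline A)$, there is $T:\overline A\to\overline A$ with $Tf=g$. An intermediate space is \emph{$K$-monotone} if together with $f$ it contains every such $g$. The \emph{orbit} $\{Tf: T:\overline A\to\overline A\}$ of $f\ne0$ is always an interpolation space. Spaces with equivalent norms are identified.

We shall use the following known results.
\begin{itemize}
\item[(A)] (Calder\'on \cite{Ca66}.) If $u\prec v\in L^1+L^\infty$, where each of $u,v$ is defined on $\R^n$ or $\R_+$, then there is a linear operator $S$ with $Sv=u$ and $Sh\prec h$ for all $h$.
\item[(B)] (DeVore--Scherer \cite{DS79}, cf. \cite[Chapter 5]{BS88}.) We have $W^k(L^1+L^\infty)=W^{k,1}+W^{k,\infty}$ and
\[
\int_0^t(Du)^*\le K(t,u;W^{k,1},W^{k,\infty})\le C\int_0^t(Du)^* .
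\]
\item[(C)] ($K$-divisibility \cite{BK91}.) Let $\psi_j\ge0$ be concave, $\sum\psi_j(1)<\infty$ and $K(\cdot,g;\overline A)\le\sum\psi_j$. Then $g=\sum y_j$ in $A_0+A_1$ with $K(\cdot,y_j;\overline A)\le\gamma\psi_j$, where $\gamma$ is an absolute constant.
\item[(D)] (Aronszajn--Gagliardo, see \cite[Section 2.5]{BL76}.) Every interpolation space for $\overline A$ equals $\mathcal F(\overline A)$ for some interpolation functor $\mathcal F$.
\item[(E)] (\cite{Se73}, \cite{Cw76}, \cite{Sp78}.) Any two weighted Lebesgue spaces over the same measure space, with exponents in $[1,\infty]$, form a Calder\'on couple.
\end{itemize}

\section{Monotone operators and Sobolev spaces}

Throughout this section $k\ge1$, $\overline X=(X_0,X_1)$ is a couple of symmetric spaces and $\overline W=(W^kX_0,W^kX_1)$.

In \cite{Le15} a positive operator is called monotone if it preserves nonnegative nonincreasing functions. We need more. An operator $Q:\overline X\to\overline X$ will be called \emph{strongly monotone} if
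\[
Qu=\sum_{j\in\Z}\ell_j(u)\chi_{(0,r_j)},
\]
where $r_j>0$ and $\ell_j$ are positive linear functionals on $X_0+X_1$. Such an operator maps \emph{all} nonnegative functions to nonincreasing ones. We call $\overline X$ \emph{admissible} if there is a strongly monotone $Q:\overline X\to\overline X$ with $h\le Qh$ for every nonincreasing $0\le h\in X_0+X_1$.

The first theorem resembles Le\'snik's lifting lemma.

\begin{theorem}\label{thm:lift}
Let $Q:\overline X\to\overline X$ be strongly monotone, $0\le h\in X_0+X_1$, and $Dg\prec Qh$. Then there is $B:\overline X\to\overline W$ such that $Bh=g$ and $D(Bu)\prec C\,Q|u|$ for all $u\in X_0+X_1$. The constant $C$ depends only on $n$ and $k$.
\end{theorem}

\begin{theorem}\label{thm:descr}
Let $\overline X$ be admissible. Then
\begin{itemize}
\item[(i)] $\mathcal F(\overline W)=W^k\mathcal F(\overline X)$ for every interpolation functor $\mathcal F$;
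\item[(ii)] $E\mapsto W^kE$ is a bijection from the interpolation spaces for $\overline X$ onto the interpolation spaces for $\overline W$;
\item[(iii)] $\overline W$ is a Calder\'on couple if and only if $\overline X$ is.
\end{itemize}
\end{theorem}

The proof of Theorem \ref{thm:lift} uses $K$-divisibility. Recall that Bennett and Sharpley \cite{BS86} derived the latter, for Gagliardo couples, from the monotone form of Calder\'on's theorem.

\begin{proof}[Proof of Theorem \ref{thm:lift}]
By (B),
\[
K(t,g;W^{k,1},W^{k,\infty})\le C\int_0^tQh=C\sum_j\ell_j(h)\min(t,r_j),
\]
and the right-hand side is finite. Hence (C) gives a decomposition $g=\sum_j\ell_j(h)g_j$ with $K(t,g_j;W^{k,1},W^{k,\infty})\le C\min(t,r_j)$. Here $g_j=0$ if $\ell_j(h)=0$. Using (B) again, we get $Dg_j\prec C\chi_{(0,r_j)}$. Put
\[
Bu=\sum_j\ell_j(u)g_j .
\]
The series converges absolutely in $W^{k,1}+W^{k,\infty}$, because
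\[
\sum_j|\ell_j(u)|\min(1,r_j)\le\int_0^1Q|u|<\infty .
\]
Clearly $Bh=g$. By \eqref{eq:sum}, $D(Bu)\le\sum_j\ell_j(|u|)Dg_j\prec C\,Q|u|$. So $B$ is bounded from $X_i$ to $W^kX_i$.
\end{proof}

We also need to know that every nonincreasing function comes from a Sobolev function. The elementary proof is given in the Appendix.

\begin{lemma}\label{lem:bumps}
For each nonincreasing $0\le h\in L^1+L^\infty$ there is a smooth $f$ on $\R^n$ with $h\prec Df\prec Ch$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:descr}]
Let $f\in W^k(X_0+X_1)$ and write $\bar f=(Df)^*$. By (A) there is $S$ with $S(Df)=\bar f$ and $Sh\prec h$ for all $h$. Define
\[
A_fu=S\Big(\sum_{|\alpha|\le k}\sign(\partial^\alpha f)\,\partial^\alpha u\Big).
\]
Then $A_fu\prec Du$, so $A_f:\overline W\to\overline X$, and $A_ff=\bar f$. In the other direction, $Df\prec\bar f\le Q\bar f$ by admissibility. Theorem \ref{thm:lift} therefore gives $B_f:\overline X\to\overline W$ with $B_f\bar f=f$. The norms of $A_f$ and $B_f$ are bounded independently of $f$. It follows that $W^k(X_0+X_1)=W^kX_0+W^kX_1$, that
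\begin{equation}\label{eq:K}
K(t,\bar f;\overline X)\le K(t,f;\overline W)\le C\,K(t,\bar f;\overline X),
\end{equation}
and that the norm of $f$ in $\mathcal F(\overline W)$ is equivalent to the norm of $\bar f$ in $\mathcal F(\overline X)$. This proves (i).

By (A), every interpolation space for $\overline X$ is symmetric after renorming. Now (i) and (D) show that the map in (ii) is well defined and onto. It is injective by Lemma \ref{lem:bumps}.

Suppose that $\overline X$ is a Calder\'on couple and $K(\cdot,g;\overline W)\le K(\cdot,f;\overline W)$. By \eqref{eq:K} there is $T:\overline X\to\overline X$ with $T\bar f=\bar g$. The required operator is the composition
\[
f\ \overset{A_f}{\longmapsto}\ \bar f\ \overset{T}{\longmapsto}\ \bar g\ \overset{B_g}{\longmapsto}\ g .
\]
Conversely, let $\overline W$ be a Calder\'on couple and $K(\cdot,h_1;\overline X)\le K(\cdot,h_0;\overline X)$. Take $f_0,f_1$ corresponding to $h_0^*,h_1^*$ in Lemma \ref{lem:bumps}. By (A) and \eqref{eq:K}, $K(\cdot,f_1;\overline W)\le C\,K(\cdot,f_0;\overline W)$. Hence each arrow in
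\[
h_0\longmapsto\bar f_0\longmapsto f_0\longmapsto f_1\longmapsto\bar f_1\longmapsto h_1
\]
is realized by a bounded operator between the respective couples, the first and the last by (A).
\end{proof}

It remains to exhibit admissible couples.

\begin{lemma}\label{lem:adm}
{\rm(a)} If $X_0$ and $X_1$ have positive lower Boyd indices, then $(X_0,X_1)$ is admissible.

{\rm(b)} If $(\Lambda_{\varphi_0},\Lambda_{\varphi_1})$ has no window, then it is an admissible Calder\'on couple.
\end{lemma}

\begin{proof}
Given positive numbers $(s_j)_{j\in\Z}$ with $s_{j+1}\ge2s_j$, put
\[
m_j(u)=\frac2{s_j}\int_{s_j/2}^{s_j}u,\qquad Qu=\sum_jm_j(u)\chi_{(0,s_{j+1})} .
\]
If $h\ge0$ is nonincreasing and $s_j\le t<s_{j+1}$, then $h(t)\le m_j(h)\le Qh(t)$. So only the boundedness of $Q$ has to be checked.

(a) Take $s_j=2^j$. Then $Q=\sum_{i\ge0}\sigma_{2^{1-i}}P$, where $Pu=\sum_jm_j(u)\chi_{[2^{j-1},2^j)}$. Since $Pu\prec u$, the series converges in operator norm on $X_0$ and on $X_1$.

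(b) Let $L\ge2$ bound both suprema in \eqref{eq:window}, and define $s_j$ by $\varphi_0(s_j)=(2L)^j$. Concavity gives $s_{j+1}\ge2s_j$. The choice of $L$ gives $\varphi_1(s_{j+1})>2\varphi_1(s_j)$. Moreover, $[s_j,s_{j+1}]$ splits into $N=\lceil\log_2(2L)\rceil$ intervals on each of which $\varphi_0$ at most doubles, so $\varphi_1(s_{j+1})\le L^N\varphi_1(s_j)$. Thus for $\varphi=\varphi_0$ and $\varphi=\varphi_1$ we have $2\le\varphi(s_{j+1})/\varphi(s_j)\le C$.

Let $|S|=s$. The intervals $(s_j/2,s_j)$ are disjoint and $\varphi(t)/t$ is nonincreasing, so
\[
\sum_jm_j(\chi_S)\varphi(s_j)\le\sum_{s_j\le s}\varphi(s_j)+2\frac{\varphi(s)}s\sum_{s_j>s}|S\cap(s_j/2,s_j)|\le4\varphi(s).
\]
Integrating over the level sets of $|u|$, we obtain
\[
\sum_j|m_j(u)|\varphi(s_{j+1})\le C\|u\|_{\Lambda_\varphi}.
\]
Hence $Q=RM$, where $Mu=(m_j(u))_j$ maps the Lorentz couple into the couple of $\ell^1$ spaces with weights $\varphi_i(s_{j+1})$, and $Rc=\sum c_j\chi_{(0,s_{j+1})}$ maps it back. This proves admissibility.

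The Calder\'on property is known \cite{Cw81}, but it can also be read off at once. If $K(\cdot,g)\le K(\cdot,f)$, then $f^*\le RMf^*$ gives $K(\cdot,Mg^*)\le C\,K(\cdot,Mf^*)$. By (E) some operator $T$ on the weighted couple maps $Mf^*$ to $Mg^*$. Then $RTMf^*=Qg^*\ge g^*$, and (A) completes the proof.
\end{proof}

\begin{remark}
The lifting uses nothing about $\R^n$ except (B), which holds also on bounded Lipschitz domains $\Omega$ \cite{DS79}. So $(W^{k,p}(\Omega),W^{k,q}(\Omega))$ is a Calder\'on couple for $1\le p<q<\infty$. Mere monotonicity of $Q$ would not suffice in Theorem \ref{thm:lift}. Indeed, the identity is monotone, and if it lifted for $(L^1,L^\infty)$, the proof of Theorem \ref{thm:descr} would contradict Theorem \ref{thm:window} below.
\end{remark}

\section{Calder\'on couples}

All our negative results compare two sums of the same oscillating functions. In one the terms are stacked on top of each other, and in the other they are moved apart. We first check that an operator which maps one sum to the other is almost diagonal. This is a standard device in the theory of Calder\'on couples, cf. \cite{Ka93}.

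A positive sequence $(t_j)_{j\ge1}$ will be called \emph{sparse} if $t_i/t_j\notin(4^{-j},4^j)$ for $i<j$. A \emph{system} in a couple $\overline A$, for a sparse $(t_j)$, consists of $v_j\in A_0\cap A_1$ and linear functionals $\xi_j$ on $A_0+A_1$ such that $\xi_j(v_i)=\delta_{ij}$ and
\begin{equation}\label{eq:system}
\|v_j\|_{A_0},\ \|\xi_j\|_{A_1^*}\le C_0\,t_j^{1/2},\qquad
\|v_j\|_{A_1},\ \|\xi_j\|_{A_0^*}\le C_0\,t_j^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:diag}
Let $(v_j,\xi_j)$ be a system, and let $\|y_j\|_{A_0}\le Mt_j^{1/2}$, $\|y_j\|_{A_1}\le Mt_j^{-1/2}$. Then $y=\sum y_j$ converges absolutely in $A_0+A_1$ and
\[
K(t,y)\le CM\,K\Big(t,\sum v_j\Big),\qquad\sum_j|\xi_j(y)-\xi_j(y_j)|\le CM,
\]
where $C$ depends only on $C_0$.

In particular, let $(u_j,\xi_j')$ be another system for the same $(t_j)$. Then $\sum u_j$ and $\sum v_j$ have equivalent $K$-functionals, and every $T:\overline A\to\overline A$ with $T\sum u_j=\sum v_j$ satisfies $\xi_j(Tu_j)\to1$.
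\end{lemma}

\begin{proof}
Put $\kappa(t)=\min(t^{1/2},t^{-1/2})$. Then $K(t,y_j)\le Mt^{1/2}\kappa(t/t_j)$. Any two of the $t_j$ differ by a factor of at least $4$, so $\sum_j\kappa(t/t_j)\le4\sup_j\kappa(t/t_j)$. This gives the convergence and
\[
K(t,y)\le4Mt^{1/2}\sup_j\kappa(t/t_j).
\]
By \eqref{eq:system}, $|\xi_j(x)|\le C_0t_j^{-1/2}K(t_j,x)$ for all $x$. Taking $x=\sum v_i$ we get, for every $j$,
\[
K(t,x)\ge\min(1,t/t_j)K(t_j,x)\ge C_0^{-1}t^{1/2}\kappa(t/t_j),
\]
which proves the first inequality. Taking $x=y_i$, $i\ne j$, we get
\[
|\xi_j(y_i)|\le C_0M\kappa(t_j/t_i)\le C_0M2^{-\max(i,j)}.
\]
Summation over $i\neq j$ gives the second inequality. For the last assertion take $y_j=Tu_j$.
\end{proof}

The next lemma provides oscillating functions on nested slabs around a hyperplane. It is the only place where $n\ge2$ is needed, and it is proved in the Appendix. The idea of detecting the failure at $W^{k,\infty}$ on a hyperplane goes back to \cite{Cu24}.

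\begin{lemma}\label{lem:slab}
Let $n\ge2$, $k\ge1$ and $b>0$. There are functions $w_\nu\in C_c^\infty(\R^n)$, bounded sets $S_1\supset S_2\supset\dots$ with $|S_\nu|=b/\nu$, and linear functionals $\Gamma_{\nu,\mu}$, $1\le\nu\le\mu$, on $W^{k,1}_{loc}$ such that
\begin{itemize}
\item[(a)] $Dw_\nu\le C\chi_{S_\nu}$ and $\Gamma_{\nu,\mu}(w_{\nu'})=\delta_{\nu\nu'}$,
\item[(b)] $|\Gamma_{\nu,\mu}(u)|\le C|S_\nu|^{-1}\int_{S_\nu}Du$,
\item[(c)] $|\Gamma_{\nu,\mu}(u)|\le C|S_\mu|^{-1}\int_{S_\mu}|\partial_1^ku|$.
\end{itemize}
The constant $C$ depends only on $n$ and $k$.
\end{lemma}

Below, $\varepsilon_j$ are independent random signs and $\E$ is the expectation.

\begin{theorem}\label{thm:window}
Let $n\ge2$, $k\ge1$, and suppose that $(X_0,X_1)$ has a window. Then $\overline W=(W^kX_0,W^kX_1)$ is not a Calder\'on couple. Moreover, it has an interpolation space which is not of the form $W^kE$ with a symmetric $E$.
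\end{theorem}

\begin{proof}
We may assume that \eqref{eq:window} holds with $i=1$. Split $\mathbb N$ into consecutive blocks $I_1,I_2,\dots$, where $I_m$ has $m$ elements. We choose inductively numbers $a_m<b_m$ with $\varphi_1(b_m)\le2\varphi_1(a_m)$, and distinct powers of two $\nu_j$, $j\in I_m$, such that
\[
s_j=b_m/\nu_j\ge a_m\quad\text{and}\quad t_j=\varphi_0(s_j)/\varphi_1(s_j)\ \text{ is sparse.}
\]
To see that this is possible, let $s$ run through those of the numbers $b_m,b_m/2,b_m/4,\dots$ which are at least $a_m$. The quotient $\varphi_0(s)/\varphi_1(s)$ changes by a factor of at most $2$ at each step. The ratio of its first value to its last is at least $\varphi_0(b_m)/(4\varphi_0(a_m))$, which may be taken as large as we wish.

For each $m$ apply Lemma \ref{lem:slab} with $b=b_m$, and translate the resulting objects so that the sets belonging to different blocks are disjoint. Let $\mu_m=\max_{j\in I_m}\nu_j$. For $j\in I_m$, using the objects of the $m$-th block, put
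\[
\lambda_j=(\varphi_0(s_j)\varphi_1(s_j))^{-1/2},\qquad v_j=\lambda_jw_{\nu_j},\qquad\xi_j=\lambda_j^{-1}\Gamma_{\nu_j,\mu_m}.
\]
By (a), (b) and \eqref{eq:fund}, $(v_j,\xi_j)$ is a system in $\overline W$. Next translate each pair $(v_j,\xi_j)$ separately, so that the corresponding sets $S_{\nu_j}$ become pairwise disjoint. This gives a second system $(u_j,\xi'_j)$. By Lemma \ref{lem:diag}, the functions $f=\sum u_j$ and $g=\sum v_j$ have equivalent $K$-functionals.

Suppose that $Tf=g$ for some $T:\overline W\to\overline W$. Put $z_j=\lambda_j^{-1}Tu_j$. By Lemma \ref{lem:diag}, $\Gamma_{\nu_j,\mu_m}(z_j)\ge1/2$ for all $j\in I_m$ when $m$ is large. Let $S$ be the set $S_{\mu_m}$ of the $m$-th block, so that $|S|\ge a_m$. We use in turn (c), the inequalities of Cauchy--Schwarz and Khintchine, and \eqref{eq:fund}. With all sums taken over $j\in I_m$, we get
\begin{align*}
\frac m2&\le\frac C{|S|}\int_S\sum|\partial_1^kz_j|
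\le\frac{C\sqrt m}{|S|}\,\E\int_S\Big|\partial_1^k\sum\varepsilon_jz_j\Big|\\
&\le\frac{C\sqrt m\,\|T\|}{\varphi_1(a_m)}\,\E\Big\|\sum\varepsilon_j\lambda_j^{-1}u_j\Big\|_{W^kX_1}.
\end{align*}
The function $D(\sum\varepsilon_j\lambda_j^{-1}u_j)$ is bounded by $C$ and vanishes off a set of measure $\sum s_j\le2b_m$. So the last norm is at most $C\varphi_1(2b_m)\le4C\varphi_1(a_m)$. Hence $m\le C\|T\|\sqrt m$ for all large $m$, which is absurd. Thus $g$ is not in the orbit of $f$, and $\overline W$ is not a Calder\'on couple.

For the last assertion it is enough to show that $Dg\prec C\,Df$, since then the orbit of $f$ cannot be of the form $W^kE$. Let $s_i<s_j$. The numbers $\rho_0=\varphi_0(s_j)/\varphi_0(s_i)$ and $\rho_1=\varphi_1(s_j)/\varphi_1(s_i)$ lie in $[1,s_j/s_i]$, and by sparseness one of them is at least four times the other. Therefore
\[
\frac{\lambda_i}{\lambda_j}=\sqrt{\rho_0\rho_1}\ge2,\qquad
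\frac{\lambda_js_j}{\lambda_is_i}\ge\frac{\max(\rho_0,\rho_1)}{\sqrt{\rho_0\rho_1}}\ge2 .
\]
Together with (a) this gives
\[
\int_0^t(Dg)^*\le C\sum_j\lambda_j\min(t,s_j)\le4C\sup_j\lambda_j\min(t,s_j).
\]
On the other hand, $\xi'_j(f)=1$ and (b) give $\lambda_js_j\le C\int_0^{s_j}(Df)^*$. By concavity, $\lambda_j\min(t,s_j)\le C\int_0^t(Df)^*$ for all $t>0$, as required.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $k,l\ge0$ be integers, $1\le p,q\le\infty$ and $(k,p)\ne(l,q)$. Then $(W^{k,p}(\R^n),W^{l,q}(\R^n))$ is a Calder\'on couple if and only if one of the following holds:
\begin{itemize}
\item[(i)] $p=q=2$;
\item[(ii)] $k=l$ and $p,q<\infty$;
\item[(iii)] $k=l$, and $k=0$ or $n=1$.
\end{itemize}
In cases {\rm(ii)} and {\rm(iii)} its interpolation spaces are exactly the spaces $W^kE$, where $E$ is an interpolation space between $L^p$ and $L^q$.
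\end{theorem}

\begin{proof}
In case (i) the real form of the Fourier transform, with kernel $\cos+\sin$, identifies the couple with a couple of weighted $L^2$ spaces, so (E) applies. For $k=l=0$ we use (E) directly. For $n=1$ and $k\ge1$ the operator $(1+d/dx)^k$ is an isomorphism of $W^kX$ onto $X$ for every symmetric $X$. Indeed, its inverse is convolution with $x^{k-1}e^{-x}\chi_{(0,\infty)}/(k-1)!$, and the derivatives of this function up to order $k$ are finite measures. This settles (iii). Case (ii) follows from Theorem \ref{thm:descr}, Lemma \ref{lem:adm}(a) and (E).

If $k=l\ge1$, $n\ge2$ and one exponent is infinite, then $(L^p,L^q)$ has a window and Theorem \ref{thm:window} applies.

It remains to treat the case $k\ne l$, $(p,q)\ne(2,2)$. By symmetry we may assume that $p\ne2$. Let $\Omega=(-2,2)^n$. Take $\Psi\in C_c^\infty(\Omega)$ equal to $1$ on $[-1,1]^n$, and $\theta\in C_c^\infty((-1,1)^n)$ with $\sum_{z\in\Z^n}\theta(x+z)=1$. Choose positive integers $\nu_j$ so that $t_j=\nu_j^{k-l}$ is sparse, and put
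\[
e_j(x)=\Psi(x)\sin(2\pi\nu_jx_1),\qquad\Gamma_j(u)=2\int\theta(x)u(x)\sin(2\pi\nu_jx_1)\,dx .
\]
The numbers $\Gamma_j(u)$ are Fourier coefficients of the periodization of $\theta u$. Hence $\Gamma_j(e_i)=\delta_{ij}$, and for each integer $r\ge0$
\begin{equation}\label{eq:bessel}
\nu_j^r|\Gamma_j(u)|\le C\|u\|_{W^{r,1}(\Omega)},\qquad\sum_j\nu_j^{2r}|\Gamma_j(u)|^2\le C\|u\|^2_{W^{r,2}(\Omega)} .
\end{equation}
Also $\|e_j\|_{W^{r,s}}\le C\nu_j^r$ for $1\le s\le\infty$. Let $(e'_j,\Gamma'_j)$ be the translate of $(e_j,\Gamma_j)$ by the vector $(5j,0,\dots,0)$, and let $\lambda_j=\nu_j^{-(k+l)/2}$. Then $(\lambda_je_j,\lambda_j^{-1}\Gamma_j)$ and $(\lambda_je'_j,\lambda_j^{-1}\Gamma'_j)$ are systems in $(W^{k,p},W^{l,q})$. So $g=\sum\lambda_je_j$ and $f=\sum\lambda_je_j'$ have equivalent $K$-functionals. Suppose that the couple is a Calder\'on couple.

If $p>2$, take $T$ with $Tf=g$. By Lemma \ref{lem:diag}, $d_j=\Gamma_j(Te'_j)\to1$. For $y=\sum_{j\le N}\varepsilon_j\nu_j^{-k}e_j'$ we have $\|y\|_{W^{k,p}}\le CN^{1/p}$ and $d_j=\E\,\varepsilon_j\nu_j^k\Gamma_j(Ty)$ for $j\le N$. Thus, by \eqref{eq:bessel},
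\[
\sum_{j\le N}d_j^2\le\E\sum_j\nu_j^{2k}|\Gamma_j(Ty)|^2\le C\,\E\|Ty\|_{W^{k,p}}^2\le CN^{2/p}.
\]
This contradicts $d_j\to1$.

If $p<2$, take $T$ with $Tg=f$. Now $d_j=\Gamma'_j(Te_j)\to1$. The function $y=\sum_{j\le N}\varepsilon_j\nu_j^{-k}e_j$ is supported in $\Omega$, so
\[
\E\|y\|_{W^{k,p}}^p\le C\big(\E\|y\|_{W^{k,2}}^2\big)^{p/2}\le CN^{p/2}.
\]
The translates of $\Omega$ are disjoint, so the first inequality in \eqref{eq:bessel} yields
\[
\sum_{j\le N}|d_j|^p\le\E\sum_j|\nu_j^k\Gamma'_j(Ty)|^p\le C\,\E\|Ty\|_{W^{k,p}}^p\le CN^{p/2},
\]
again a contradiction.
\end{proof}

The two previous conditions, admissibility and the presence of a window, are complementary also in the Lorentz and Orlicz scales.

\begin{corollary}
Let $n\ge2$ and $k\ge1$.

{\rm(a)} $(W^k\Lambda_{\varphi_0},W^k\Lambda_{\varphi_1})$ is a Calder\'on couple if and only if $(\Lambda_{\varphi_0},\Lambda_{\varphi_1})$ has no window.

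{\rm(b)} Every interpolation space between $W^{k,1}$ and $W^kL^\Phi$ has the form $W^kE$ with a symmetric $E$ if and only if $\sup_{t>0}\Phi(2t)/\Phi(t)<\infty$. The couple $(W^{k,1},W^kL^\Phi)$ is a Calder\'on couple if and only if this condition holds and $(L^1,L^\Phi)$ is a Calder\'on couple.
\end{corollary}

\begin{proof}
Part (a) follows from Lemma \ref{lem:adm}(b) and Theorems \ref{thm:descr} and \ref{thm:window}. For (b), if $\Phi(2t)\le L\Phi(t)$ for all $t$, then $\|\sigma_{1/L}\|_{L^\Phi\to L^\Phi}\le1/2$, so Lemma \ref{lem:adm}(a) and Theorem \ref{thm:descr} apply. Otherwise take $a=1/\Phi(2t)$ and $b=1/\Phi(t)$. The fundamental function of $L^\Phi$ equals $1/(2t)$ at $a$ and $1/t$ at $b$, while $b/a$ is unbounded. So $(L^1,L^\Phi)$ has a window and Theorem \ref{thm:window} applies.
\end{proof}

We finish by showing that at the endpoint $W^{k,\infty}$ the $K$-functional misses a great deal. Let $\mathcal L$ be the class of Banach sequence lattices $F$ with the Fatou property in which all unit vectors have norm one. Denote by $F'$ the K\"othe dual of $F$. Then $\ell^1\subset F\subset\ell^\infty$, the same holds for $F'$, and $F''=F$ (see \cite{BS88}). The spaces constructed below are a variant of the Gustavsson--Peetre construction \cite{GP77}.

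\begin{theorem}\label{thm:wild}
Let $n\ge2$, $k\ge1$ and $1\le p<\infty$. There are a function $f$ and interpolation spaces $Z_F$, $F\in\mathcal L$, for the couple $(W^{k,p},W^{k,\infty})$ such that
\begin{itemize}
\item[(i)] $f\in Z_F$, and $K(\cdot,y)\le C\|y\|_{Z_F}K(\cdot,f)$ for all $y\in Z_F$;
\item[(ii)] $Z_F\subset Z_G$ if and only if $F\subset G$.
\end{itemize}
Consequently, all $Z_F$ are contained in the same smallest $K$-monotone space, and $Z_F$ is not $K$-monotone if $F\ne\ell^\infty$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:slab} with $b=1$, and choose $\nu_1<\nu_2<\dots$ so that $t_j=\nu_j^{-1/p}$ is sparse. Let $Z_F$ consist of all sums $y=\sum_jt_j^{-1/2}z_j$ for which there is $M$ such that
\begin{equation}\label{eq:Z}
\|z_j\|_{W^{k,p}}\le Mt_j,\qquad\Big\|\sum_j\beta_jz_j\Big\|_{W^{k,\infty}}\le M\|\beta\|_{F'}
\end{equation}
for all $j$ and all finitely supported $\beta$. The norm of $y$ is the infimum of such $M$. The sequences satisfying \eqref{eq:Z} form a Banach space, and summation maps it boundedly into $W^{k,p}$. So $Z_F$ is a Banach space, and it contains $W^{k,p}\cap W^{k,\infty}$. Applying operators term by term, we see that it is an interpolation space.

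Let $w'_j$ be disjointly supported translates of $w_{\nu_j}$, chosen as in the proof of Theorem \ref{thm:window}, and let $f=\sum t_j^{-1/2}w_j'$. Since $\|\sum\beta_jw_j'\|_{W^{k,\infty}}\le C\|\beta\|_\infty$, we have $f\in Z_F$. The terms of $f$, with the translates of $t_j^{1/2}\Gamma_{\nu_j,\nu_j}$, form a system. So (i) follows from Lemma \ref{lem:diag}.

If $F\subset G$, then $\|\beta\|_{F'}\le C\|\beta\|_{G'}$, and so $Z_F\subset Z_G$. For the converse it suffices to prove that for $c\in\ell^\infty$
\[
g_c=\sum_jc_jt_j^{-1/2}w_{\nu_j}\in Z_F\quad\Longleftrightarrow\quad c\in F .
\]
If $c\in F$, then $z_j=c_jw_{\nu_j}$ satisfy \eqref{eq:Z}, because $\sum|\beta_jc_j|\le\|\beta\|_{F'}\|c\|_F$.

Suppose now that $g_c=\sum t_j^{-1/2}z_j$ with $z_j$ as in \eqref{eq:Z}. Fix $N$ and write $\Gamma_j=\Gamma_{\nu_j,\max(\nu_j,\nu_N)}$. Then $(t_j^{-1/2}w_{\nu_j},t_j^{1/2}\Gamma_j)$ is a system with a constant independent of $N$. By Lemma \ref{lem:diag}, $\sum_j|c_j-\Gamma_j(z_j)|\le CM$. Hence, by Lemma \ref{lem:slab}(c), for $\beta$ supported in $\{1,\dots,N\}$,
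\begin{align*}
\sum_j|\beta_jc_j|&\le CM\|\beta\|_\infty+C\Big\|\sum_j|\beta_j\partial_1^kz_j|\Big\|_{L^\infty}\\
&= CM\|\beta\|_\infty+C\max_{\pm}\Big\|\sum_j\pm\beta_j\partial_1^kz_j\Big\|_{L^\infty}\le CM\|\beta\|_{F'} .
\end{align*}
Since $N$ is arbitrary, $c\in F''=F$.
\end{proof}

For arbitrary symmetric spaces our two conditions leave a gap, and we have not closed it.

\begin{problem}
Let $n\ge2$, $k\ge1$, and let $(W^kX_0,W^kX_1)$ be a Calder\'on couple. Suppose that $f,g\ge0$ are nonincreasing and $K(\cdot,g;\overline X)\le K(\cdot,f;\overline X)$. Is there a strongly monotone $Q:\overline X\to\overline X$ with $g\prec Qf$? By Theorem \ref{thm:lift}, this property of $\overline X$ is sufficient for the Sobolev couple to be a Calder\'on couple.
\end{problem}

\section{Appendix}

Here we prove Lemmas \ref{lem:bumps} and \ref{lem:slab}. Fix $\psi\in C_c^\infty(-1,1)$ equal to $1$ on $[-1/2,1/2]$.

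Both proofs use the same way of changing the measure of supports. Given $b>0$, put $M=\lceil2^{-n}b\rceil$ and $\rho=\frac12(b/M)^{1/n}\le1$. Take $M$ disjoint cubes $z_i+\rho(-1,1)^n$; their total measure is $b$. For a function $w$ supported in $(-1,1)^n$, a set $S\subset(-1,1)^n$ and a functional $\Gamma$ define
\begin{gather*}
w^b(x)=\sum_i\rho^kw\Big(\frac{x-z_i}\rho\Big),\qquad S^b=\bigcup_i(z_i+\rho S),\\
\Gamma^b(u)=\frac1M\sum_i\Gamma\big(\rho^{-k}u(z_i+\rho\,\cdot)\big).
\end{gather*}
Then $|S^b|=2^{-n}b|S|$ and $\Gamma^b(w^b)=\Gamma(w)$. Derivatives of order $k$ keep their size, and those of lower order do not grow.

\begin{proof}[Proof of Lemma \ref{lem:bumps}]
Let $w=x_1^k\prod_i\psi(x_i)$, and for $j\in\Z$ let $\zeta_j=w^b$ with $b=2^{n+j}$. Then $\chi_{U_j}\le D\zeta_j\le C\chi_{V_j}$ for some sets with $|U_j|=2^j$ and $|V_j|=2^{n+j}$. Translate the $\zeta_j$ so that the sets $V_j$ are at mutual distance at least one, and put $f=\sum_jh(2^j)\zeta_j$.

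The function $\sum h(2^j)\chi_{U_j}$ is equimeasurable with $\sum h(2^j)\chi_{[2^j,2^{j+1})}$, which majorizes $h$. The function $\sum h(2^j)\chi_{V_j}$ is equimeasurable with $\sum h(2^j)\chi_{[2^{n+j},2^{n+j+1})}$, which is majorized by $\sigma_{2^{n+1}}h$. Since $\sigma_{2^{n+1}}h\prec2^{n+1}h$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:slab}]
First let $b=2^n$. Let $\omega_\nu$ be the trigonometric monomial with $\omega_\nu^{(k)}(t)=2\sin(2\pi\nu t)$, and put
\[
w_\nu(x)=\omega_\nu(x_1)\psi(\nu x_2)\prod_{i\ne2}\psi(x_i),\qquad S_\nu=\{x\in(-1,1)^n:|x_2|<1/\nu\}.
\]
Since $|\omega_\nu^{(r)}|\le C\nu^{r-k}$, we have $Dw_\nu\le C\chi_{S_\nu}$. With $x'=(x_3,\dots,x_n)$, define
\begin{gather*}
G(s)=\int_{(-1/2,1/2)^{n-1}}\partial_1^ku(x_1,s,x')\sin(2\pi\nu x_1)\,dx_1\,dx',\\
\Gamma_{\nu,\mu}(u)=2\mu\int_0^{1/(2\mu)}G(s)\,ds .
\end{gather*}
Property (c) is immediate. For $u=w_{\nu'}$ we have $G(s)=\delta_{\nu\nu'}\psi(\nu's)$, and (a) follows because $\nu\le\mu$.

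By density it suffices to prove (b) for smooth $u$. The sine vanishes at $x_1=\pm1/2$, so integration by parts gives
\[
G(s)=-2\pi\nu\int_{(-1/2,1/2)^{n-1}}\partial_1^{k-1}u(x_1,s,x')\cos(2\pi\nu x_1)\,dx_1\,dx' .
\]
We estimate $G$ by the first formula and $G'$ by the second. With $J=[0,1/(2\nu)]$,
\[
|\Gamma_{\nu,\mu}(u)|\le\max_J|G|\le2\nu\int_J|G|+\int_J|G'|\le2\pi\nu\int_{S_\nu}\big(|\partial_1^ku|+|\partial_2\partial_1^{k-1}u|\big).
\]
This is (b).

For general $b$ take $w_\nu^b$, $S_\nu^b$ and $\Gamma_{\nu,\mu}^b$. The estimates obtained for (b) and (c) involve only averages of derivatives of order exactly $k$, so they remain valid with the same constants.
\end{proof}

\end{document}
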